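# The diffusivity of biased random walks on Galton–Watson trees exceeds their mobility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the fluctuation-dissipation relation fails at every ballistic bias for the $\lambda$-biased random walk on a non-deterministic Galton–Watson tree without leaves, and that it always fails in the same direction: the diffusivity is strictly larger than the mobility. For trees with leaves we prove the same at every ballistic bias $\lambda\ge1$. The gap is bounded below in terms of the variance of the escape probability. The proof combines the renewal structure with a variational bound for a symmetric transfer operator.

*Mathematics Subject Classification.* 60J80, 60K05, 60K37, 82C41.
*Key words and phrases.* Galton–Watson tree, biased random walk, fluctuation-dissipation theorem, Einstein relation.

## 1 Introduction

This paper compares two characteristics of the biased random walk on a supercritical Galton–Watson tree: the size of its fluctuations, and the response of its speed to a change of bias. At equilibrium the Einstein relation says that they coincide. We show that out of equilibrium the identity is replaced by a strict inequality.

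Let $\{p_k\}_{k\ge0}$ be an offspring law with generating function $f$, mean $\mu>1$ and extinction probability $q$, and put $\lambda_c=f'(q)$. We assume throughout that $f(s)<\infty$ for some $s>1$. Let $\mathbb P$ be the law of the Galton–Watson tree, **not** conditioned to survive, and attach an extra parent $o^*$ to its root $o$. The $\lambda$-biased walk $(Z_n)$ starts at $o$ and is reflected at $o^*$. From a vertex with $k$ children it moves to the parent with probability $\lambda/(\lambda+k)$ and to each child with probability $1/(\lambda+k)$. We write $d(z)$ for the generation of $z$, $\sigma_z$ for its hitting time, and
$$\beta=\beta_\lambda:=\text{the quenched probability that }\sigma_{o^*}=\infty .$$

Lyons, Pemantle and Peres [10] showed that, for $\lambda\in(\lambda_c,\mu)$ and on survival, $d(Z_n)/n$ converges to a constant $v_\lambda>0$. For $\lambda\in(\lambda_c^{1/2},\mu)$, the sequence $(d(Z_n)-nv_\lambda)/\sqrt n$ obeys a central limit theorem with a variance $\varsigma_\lambda^2$ [5, 11]. Bowditch and Tokushige [6] proved that $v_\lambda$ is differentiable on the same interval. The external force is $\alpha=\log(\mu/\lambda)$, and the *diffusivity* and the *mobility* are
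$$D_\lambda:=\tfrac12\varsigma_\lambda^2,\qquad M_\lambda:=\frac{dv}{d\alpha}=-\lambda v_\lambda' .$$
Our main result is as follows.

**Theorem 1.1.** *Let $\lambda\in(0,\mu)$ if $p_0=0$, and let $\lambda\in[1,\mu)$ if $p_0>0$. Then*
$$D_\lambda-M_\lambda\ \ge\ 2v_\lambda^3\,\operatorname{Var}(\beta_\lambda).$$
*In particular $M_\lambda\le D_\lambda$, with equality if and only if $p_k=1$ for some $k$.*

For trees without leaves this covers the whole ballistic regime. For trees with leaves, our proof does not treat $\lambda\in(\lambda_c^{1/2},1)$, which remains open.

A fluctuation-dissipation theorem would assert that $D_\lambda=M_\lambda$; see [9, 15] for such results at equilibrium. On trees without leaves, Ben Arous, Hu, Olla and Zeitouni [4] proved this identity at the equilibrium point $\lambda=\mu$. The relation between the two quantities in the ballistic regime was posed as an open problem in [6, Section 1]. Theorem 1.1 shows that, without leaves, the identity holds at a single ballistic bias only if the tree is regular, in which case it holds at all of them.

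The inequality is not a general feature of driven systems. For Brownian motion in a tilted periodic potential, Sasaki and Amari [12] found evidence that it holds for symmetric potentials, and found that it fails for asymmetric ones. General fluctuation-response inequalities [7] bound the *square* of the mobility by a multiple of the diffusivity. On Galton–Watson trees, earlier work on $M_\lambda$ in the ballistic regime has mostly concerned its sign (see [3, 13, 14]). We do not use those results.

The proof has three ingredients. First, the renewal structure expresses $D_\lambda-M_\lambda$ through the second-order behaviour of a Laplace exponent. Second, we bound this exponent from below by a Rayleigh quotient of a symmetric transfer operator, evaluated at the leading eigenvector for a nearby bias. Operators of this kind go back to [1], and a related spine representation appears in [4]. Third, we show that the resulting coefficient is positive, using a stochastically monotone Markov chain of escape probabilities. Aïdékon's formula for the speed [2] is essential to the last two steps.

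Section 2 sets up the notation and states four propositions. Section 3 deduces Theorem 1.1 from them. The two propositions on the Laplace exponent are proved in Section 4, and the two positivity statements in Sections 5 and 6.

## 2 Renewal structure and escape probabilities

### 2.1 Regeneration times

A time $n\ge1$ is a *regeneration time* if the walk reaches a new level at time $n$ and never goes below that level afterwards [8, 10]. Let $P^{\tt NB}_\lambda$ be the annealed law conditioned on $\sigma_{o^*}=\infty$. Under this law the regeneration times $\tau_1<\tau_2<\cdots$ cut the path into i.i.d. blocks. Let $L=d(Z_{\tau_1})$, and let $U$ be the number of backward steps in the first block, so that $\tau_1=L+2U$. For $\lambda\in(\lambda_c^{1/2},\mu)$, the limit theorems for i.i.d. blocks give
$$v_\lambda=\frac{E_\lambda^{\tt NB}[L]}{E_\lambda^{\tt NB}[\tau_1]},\qquad \varsigma_\lambda^2=\frac{E_\lambda^{\tt NB}[(L-v_\lambda\tau_1)^2]}{E_\lambda^{\tt NB}[\tau_1]} .$$

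We use three results of [6] (Theorem 1.1, Corollary 2.6 and Proposition 2.9 there). On $(\lambda_c^{1/2},\mu)$:

- **(F1)** $v_\lambda$ is differentiable.
- **(F2)** On each compact subinterval, $E^{\tt NB}_\lambda[\tau_1^{2+\eta}]$ is bounded for some $\eta>0$.
- **(F3)** $\mathbb E[\beta_\lambda]$ is continuous.

Since $\beta_\lambda$ is non-increasing in $\lambda$, (F3) shows that $\operatorname{Var}(\beta_\lambda)$ is continuous. Define
$$B_\lambda:=\frac{E_\lambda^{\tt NB}[U]}{E_\lambda^{\tt NB}[L]},\qquad V_\lambda:=\frac{E_\lambda^{\tt NB}[(U-B_\lambda L)^2]}{E_\lambda^{\tt NB}[L]} .$$
Then $v_\lambda=1/(1+2B_\lambda)$, $D_\lambda=2v_\lambda^3V_\lambda$ and $M_\lambda=2v_\lambda^2\lambda B'_\lambda$. The inequality of Theorem 1.1 is therefore equivalent to
$$V_\lambda-(1+2B_\lambda)\lambda B_\lambda'\ \ge\ \operatorname{Var}(\beta_\lambda).\tag{2.1}$$

The $P^{\tt NB}_\lambda$-probability that the first block is a given admissible path equals the annealed probability of following that path. Indeed, the subtree at its endpoint is unexplored, so the chance of never going back is $\mathbb E[\beta]$, which cancels the normalisation. By Scheffé's lemma, the law of $(L,U)$ is continuous in $\lambda$ in total variation. By (F2), $V_\lambda$ is then continuous.

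For $\zeta\in(0,1]$, give each backward step the weight $\zeta$. Let $u_n$ be the annealed expected weight of the path up to its first visit to level $n$, on the event that this visit precedes $\sigma_{o^*}$. Cutting the path into blocks gives
$$u_0=1,\qquad u_n=\sum_{l=1}^nE_\lambda^{\tt NB}[\zeta^U;L=l]\,u_{n-l}.\tag{2.2}$$
Put $\Lambda(\lambda,\zeta):=\limsup_n u_n^{1/n}$.

Let $\mathcal A=(1,\mu)$ if $p_0>0$, and $\mathcal A=(0,1)\cup(1,\mu)$ if $p_0=0$. We work with $\lambda\in\mathcal A$, and recover $\lambda=1$ by a limit at the end of Section 3.

**Proposition 2.1.** *Let $\lambda\in\mathcal A$. As $\lambda'\to\lambda$ and $\delta\downarrow0$,*
$$\log\Lambda(\lambda',e^{-\delta})\le-\delta B_{\lambda'}+\tfrac12\delta^2V_\lambda+o(\delta^2).$$

Let $\nu$ be the number of children of $o$. For a function $\chi$ of the tree, $\chi_1,\dots,\chi_\nu$ denote its values on the subtrees of these children, and $\chi_0$ its value on an independent tree.

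Let $h=h^{\lambda,\zeta}$ be the quenched expected weight of the path up to time $\sigma_{o^*}$, on the event $\{\sigma_{o^*}<\infty\}$. Then $h\le1-\beta$, and the Markov property gives
$$h=\frac{\zeta\lambda}{\lambda+\sum_{i=1}^\nu(1-h_i)} .\tag{2.3}$$

**Proposition 2.2.** *Let $\lambda\in\mathcal A$ and $\ell=\min(1,\lambda)$. Suppose that $\gamma:=\zeta\lambda>\ell^2$. For every non-zero finite positive measure $\mathfrak m$ on $[-\ell,\ell]$,*
$$\Lambda(\lambda,\zeta)\ \ge\ \frac{\displaystyle\iint\mathbb E\Big[\frac{\nu}{\lambda+1+\sum_{i=2}^\nu(1-h_i)-s-s'}\Big]\mathfrak m(ds)\,\mathfrak m(ds')}{\displaystyle\iint\frac{\gamma}{\gamma-ss'}\,\mathfrak m(ds)\,\mathfrak m(ds')} .$$

Both propositions are proved in Section 4.

### 2.2 Escape probabilities

Fix $\lambda\in\mathcal A$ and write
$$B=B_\lambda,\quad F=1+B,\quad b=\lambda-1,\quad x=1-\beta,\quad x_0=1-\beta_0,\quad S=\sum_{i=1}^\nu\beta_i,\quad S'=\sum_{i=2}^\nu\beta_i .$$
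The variable $\beta$ takes values in $J:=[(1-\lambda)_+,1]$; for $\lambda<1$ this follows by comparison with a walk on $\mathbb Z$. Set
$$G(y,z):=\frac1{\lambda-(1-y)(1-z)},\qquad G:=G(\beta,\beta_0),\qquad \rho:=x_0G,\qquad N:=\mathbb E[\beta\beta_0G].$$
Since $\lambda\ne1$, the function $G(\cdot,\cdot)$ is smooth and positive on a neighbourhood of $J^2$. We have $\lambda G=1+x\rho$. The recursion $\beta=S/(\lambda+S)$ gives
$$xS=\lambda\beta,\qquad \frac1{b+z+S}=x\,G(\beta,z).\tag{2.4}$$

Aïdékon [2, Theorem 1.1] proved that, for $\lambda\in(\lambda_c,\mu)$,
$$v_\lambda=\mathbb E\Big[\frac{(\nu-\lambda)\beta_0}{b+\beta_0+S}\Big]\Big/\ \mathbb E\Big[\frac{(\nu+\lambda)\beta_0}{b+\beta_0+S}\Big].$$
By exchangeability, $\nu\beta_0$ can be replaced by $S$ in the numerators. Using (2.4), the formula becomes
$$F=\mathbb E[\beta_0G]/N.\tag{2.5}$$

For $y\in J$ let $I(y):=\mathbb E[\beta_0G(y,\beta_0)]$. Since $\lambda\beta_0\le1/G\le\lambda$,
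$$\mathbb E[\beta]/\lambda\le I\le1/\lambda.\tag{2.6}$$
For a bounded function $H$ of $\beta$ and of the tree with index $0$, define
$$E_y[H]:=\frac{\mathbb E[\beta_0GH]\big|_{\beta=y}}{I(y)},\qquad \langle H\rangle:=\frac{\mathbb E[\beta\beta_0GH]}N,\qquad \Gamma[H]:=\frac{\mathbb E[(1-F\beta)\beta_0GH]}N .$$
In $E_y$ the variable $\beta$ is frozen at $y$. In functions of $y$, the letter $x$ stands for $1-y$, and primes denote derivatives in $y$. A function $g$ on $J$ is identified with $g(\beta)$, so that $\Gamma[H]=\Gamma[E_\cdot H]$. By (2.5), $\Gamma[1]=0$.

Put $r_k(y):=E_y[\rho^k]$. Since $\partial_yG=-\rho G$,
$$r_k'=r_1r_k-(k+1)r_{k+1}.\tag{2.7}$$

Finally, with $\Sigma_y:=b+y+\beta_0+S'$, define an operator on bounded functions on $J$ by
$$\Pi g(y):=\frac1{\lambda I(y)}\,\mathbb E\Big[\frac{\nu\beta_0}{\Sigma_y}\,g\Big(\frac{y+S'}{\lambda+y+S'}\Big)\Big].$$
For integrable functions of the tree we use the norm $\|\chi\|:=\mathbb E[|\chi|I(\beta)]$. By (2.6) it is equivalent to the $L^1$ norm.

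**Lemma 2.3.**

1. *For continuous $\varphi$, $\ \Pi\big(E_\cdot[\varphi(xG)]\big)=E_\cdot[\varphi(\rho)]$. In particular $\Pi1=1$.*
2. *For integrable $\chi$ and bounded $g$, $\ \mathbb E\big[\frac x\lambda\sum_{i=1}^\nu\chi_i\,I(\beta)g(\beta)\big]=\mathbb E[\chi\, I(\beta)\,\Pi g(\beta)]$.*
3. *$\Pi$ maps non-increasing functions to non-increasing functions.*
4. *Fix $\lambda^+\in(\lambda,\mu)$ and let $\underline S=\sum_{i=1}^\nu(\beta_{\lambda^+})_i$. There is $\theta<1$, locally uniform in $\lambda$, such that $\Pi x\le\theta$ and*
$$\Big\|\frac{x\hat x}\lambda\sum_{i=1}^\nu\chi_i\Big\|\le\theta\|\chi\|\qquad\text{whenever }0\le\hat x\le\frac\lambda{\lambda+\underline S}.$$

*Proof.* By (2.4), when $\beta_1=y$ the quantity $xI(\beta)$ is the average of $\beta_0/\Sigma_y$ over $\beta_0$. Conditioning on the first subtree gives (2).

In the same way, the left side of (1) at $y$ equals $(\lambda I(y))^{-1}\mathbb E[\nu\beta_0\Sigma_y^{-1}\varphi(\Sigma_y^{-1})]$. The sum $\beta_0+S'$ has the law of $S$, and it may replace $\nu\beta_0$ by exchangeability. Applying (2.4) again gives (1).

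For (3), note that the law of $S'$ in $\Pi g(y)$ is tilted by $\nu\, w(y+S')$, where $w(s)=\mathbb E[\beta_0/(b+s+\beta_0)]$. The function $w$ is log-convex, so $w(y'+s)/w(y+s)$ is non-decreasing in $s$ when $y<y'$. Hence $S'$, and with it $y+S'$, is stochastically increasing in $y$.

For (4), let $\underline S'$ be $\underline S$ without its first term. Using $\Pi1=1$, $\Sigma_y\le\lambda+\nu$ and $\lambda I\le1$, we get
$$\frac1{\lambda I(y)}\mathbb E\Big[\frac{\nu\beta_0}{\Sigma_y}\cdot\frac\lambda{\lambda+\underline S'}\Big]\le1-\mathbb E[\beta]\,\mathbb E\Big[\frac\nu{\lambda+\nu}\cdot\frac{\underline S'}{\lambda+\underline S'}\Big]=:\theta<1 .$$
Both claims follow by conditioning on the first subtree, as in (2). ∎

By (4), the operator $\mathsf L\chi:=\frac{x^2}\lambda\sum_{i=1}^\nu\chi_i$ is a strict contraction. We may therefore define
$$\xi:=(1-\mathsf L)^{-1}\big[(1+x)(1-F\beta)\big].$$
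For bounded $g$, let $g^*$ be the unique bounded solution of $g^*=g+\Pi(xg^*)$. Iterating (2) gives
$$\mathbb E[\xi\,I(\beta)g(\beta)]=N\,\Gamma[(1+x)g^*].\tag{2.8}$$

Call $H$ *monotone* if $y\mapsto E_y[H]$ is non-increasing.

**Lemma 2.4.**

1. *If $H$ is monotone then $\Gamma[H]\ge0$.*
2. *A function of $(x,x_0)$ that is non-decreasing in each variable is monotone.*
3. *$\langle\Pi g\rangle=\langle g\rangle$ for bounded $g$.*
4. *$\Gamma[x]=F\langle\beta\rangle-1\ge\operatorname{Var}(\beta)$.*

*Proof.* The function $1-Fy$ changes sign at most once, from positive to negative, and $\Gamma[1]=0$. This gives (1).

For $y<y'$, the ratio $G(y',\beta_0)/G(y,\beta_0)$ is increasing in $\beta_0$. So $x_0$ is stochastically decreasing in $y$ under $E_y$, which gives (2).

Statement (3) is Lemma 2.3(2) with $\chi=\beta$.

Finally, $\Gamma[x]=-\Gamma[\beta]=F\langle\beta\rangle-1$, and so
$$N^2\Gamma[x]=\mathbb E[I(\beta)]\,\mathbb E[\beta^2I(\beta)]-\mathbb E[\beta I(\beta)]^2=\tfrac12\mathbb E[I(\beta)I(\beta_0)(\beta-\beta_0)^2].$$
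By (2.6), both $N\le\mathbb E[\beta]/\lambda$ and $I\ge\mathbb E[\beta]/\lambda$ hold, which proves (4). ∎

We can now state the two positivity results, proved in Sections 5 and 6. Put
$$H_0:=\{B(x+x_0)-xx_0\}G .$$

**Proposition 2.5.** *Let $p_0=0$ and $\lambda<1$. Set $Q(y):=\lambda y^2+2By(b+y)+(1-\lambda)(1-y)^2$. Then*
$$W:=2\Gamma[H_0]+2N^{-1}\mathbb E[\xi\,Q(\beta_0)G^2]\ \ge\ 2\Gamma[x].$$

**Proposition 2.6.** *Let $\lambda\in(1,\mu)$. Set $j(y):=E_y[BH_1+H_2]$, where*
$$H_1:=(1+x_0)(b+2\lambda\beta\beta_0G)G,\qquad H_2:=\{2\lambda(\lambda-x_0^2)+bx_0(\lambda+xx_0)\}G^2 .$$
*Then*
$$W:=2\Gamma[H_0]+N^{-1}\mathbb E[\xi\,I(\beta)j(\beta)]\ \ge\ 2\Gamma[x].$$

## 3 Comparison of the diffusivity and the mobility

In this section we prove Theorem 1.1, assuming Propositions 2.1, 2.2, 2.5 and 2.6. We perturb the bias and the weight $\zeta$ together, along a curve chosen so that the left side of (2.1) appears at second order.

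### 3.1 The perturbation

For small $\varepsilon>0$ put
$$t:=1-\varepsilon B,\qquad\tilde\lambda:=\frac{\lambda(1+\varepsilon F)}t,\qquad\zeta=e^{-\delta}:=\frac{1-\varepsilon}{t(1+\varepsilon F)},\qquad\kappa:=t(1-\zeta).$$
Then
$$\delta=2\varepsilon+O(\varepsilon^2),\qquad\tilde\lambda=\lambda+\varepsilon(1+2B)\lambda+O(\varepsilon^2),\qquad\kappa=\delta-2\varepsilon^2F+O(\varepsilon^3).\tag{3.1}$$
Let $\tilde\beta:=t(1-h^{\tilde\lambda,\zeta})$, and define $\tilde S,\tilde S'$ from $\tilde\beta$ as before. By (2.3),
$$t-\tilde\beta=\frac{\lambda(1-\varepsilon)}{\lambda(1+\varepsilon F)+\tilde S}.\tag{3.2}$$

**Lemma 3.1.** *As $\varepsilon\downarrow0$, $\ \xi^\varepsilon:=(\tilde\beta-\beta)/\varepsilon\to\xi$ in $L^1$.*

*Proof.* With $\hat x:=\lambda/(\lambda+\tilde S)$, equation (3.2) reads
$$\xi^\varepsilon=R^\varepsilon+\frac{x\hat x}\lambda\sum_i\xi^\varepsilon_i,\qquad R^\varepsilon:=-B+\frac{\hat x(1+F\hat x)}{1+\varepsilon F\hat x}.$$
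For small $\varepsilon$ we have $\tilde\beta\ge t\beta_{\lambda^+}$, so $t\hat x\le\lambda/(\lambda+\underline S)$. By Lemma 2.3(4), the linear map in this equation has norm at most $\theta/t$, which is bounded away from $1$. Hence $\|\xi^\varepsilon\|$ is bounded.

It follows that $\hat x\to x$ in probability, and that $R^\varepsilon\to R:=-B+x+Fx^2=(1+x)(1-F\beta)$. Now
$$\xi^\varepsilon-\xi=(R^\varepsilon-R)+\frac{x(\hat x-x)}\lambda\sum_i\xi_i+\frac{x\hat x}\lambda\sum_i(\xi_i^\varepsilon-\xi_i).$$
The first two terms tend to $0$ in $L^1$ by dominated convergence, and the contraction bound absorbs the third. ∎

### 3.2 The lower bound on the Laplace exponent

Set
$$a_\varepsilon:=\lambda(1+\varepsilon F)-t,\qquad G_\varepsilon(y,z):=\frac1{\lambda(1-\varepsilon)-(t-y)(t-z)} .$$
We have $\partial_\varepsilon G_\varepsilon(\beta,\beta_0)|_{\varepsilon=0}=(1-H_0)G$. By (3.2),
$$\frac{\tilde S}{a_\varepsilon+z+\tilde S}=\lambda(1+\varepsilon F)(\tilde\beta-\kappa)\,G_\varepsilon(\tilde\beta,z).\tag{3.3}$$

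Take $\chi=\tilde\beta$ if $\lambda<1$, and $\chi=\beta$ if $\lambda>1$. Apply Proposition 2.2 at $(\tilde\lambda,\zeta)$ to the measure $\mathfrak m(\cdot)=\mathbb E[\chi;\,1-\chi/t\in\cdot\,]$. Its hypotheses hold for small $\varepsilon$, and it gives
$$\Lambda(\tilde\lambda,\zeta)\ge\frac{t\,\mathcal N}{\lambda(1-\varepsilon)\,\mathbb E[\chi\chi_0G_\varepsilon(\chi,\chi_0)]},\qquad\mathcal N:=\mathbb E\Big[\frac{\nu\chi_0\chi_1}{a_\varepsilon+\chi_0+\chi_1+\tilde S'}\Big].\tag{3.4}$$
We also write $F_\varepsilon:=\mathbb E[\chi_0G_\varepsilon(\chi,\chi_0)]/\mathbb E[\chi\chi_0G_\varepsilon(\chi,\chi_0)]$.

**Lemma 3.2.** *With $W$ as in Proposition 2.5 or 2.6,*
$$\Lambda(\tilde\lambda,\zeta)\ge\zeta^{-1}\big(1-\kappa F+\varepsilon^2W+o(\varepsilon^2)\big).$$

*Proof for $\lambda<1$.* By exchangeability, $\mathcal N=\mathbb E[\tilde\beta_0\tilde S/(a_\varepsilon+\tilde\beta_0+\tilde S)]$. So by (3.3), the right side of (3.4) equals $\zeta^{-1}(1-\kappa F_\varepsilon)$. By symmetry,
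$$F_\varepsilon-F=\frac{\mathbb E[(\tilde\beta+\tilde\beta_0-2F\tilde\beta\tilde\beta_0)G_\varepsilon(\tilde\beta,\tilde\beta_0)]}{2N+o(1)} .$$
The numerator vanishes at $\varepsilon=0$. A direct computation gives
$$\partial_y\{(y+z-2Fyz)G(y,z)\}=-Q(z)G(y,z)^2 .$$
Lemma 3.1 therefore yields $F_\varepsilon=F-\varepsilon W/2+o(\varepsilon)$. Since $\kappa\sim2\varepsilon$, the claim follows.

*Proof for $\lambda>1$.* Let $\phi(s)=\mathbb E[e^{-s\beta}]$ and $\tilde\phi(s)=\mathbb E[e^{-s\tilde\beta}]$, and put $\psi=-d\phi/ds$ and $\tilde\psi=-d\tilde\phi/ds$. Here $a_\varepsilon>0$, and
$$\mathcal N=\int_0^\infty e^{-a_\varepsilon s}f'(\tilde\phi)\,\psi^2\,ds .$$
The function $\mathcal B:=f(\tilde\phi)-f(\phi)-f'(\phi)(\tilde\phi-\phi)$ is non-negative and vanishes at $s=0$. Since $f'$ is convex,
$$\big(f'(\tilde\phi)-f'(\phi)\big)(\psi-\tilde\psi)=\frac{d\mathcal B}{ds}+\psi\big\{f'(\tilde\phi)-f'(\phi)-f''(\phi)(\tilde\phi-\phi)\big\}\ge\frac{d\mathcal B}{ds}.$$
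Multiply by the positive decreasing function $e^{-a_\varepsilon s}\psi$ and integrate. By parts, the integral of the right side is non-negative. Hence
$$\mathcal N\ge\int_0^\infty e^{-a_\varepsilon s}\big\{f'(\tilde\phi)\tilde\psi\psi+f'(\phi)\psi^2-f'(\phi)\psi\tilde\psi\big\}ds=\mathbb E[A_\varepsilon(\tilde\beta)+C_\varepsilon(\beta)-C_\varepsilon(\tilde\beta)].$$
Here, by (3.3) and (2.4),
$$A_\varepsilon(y)=\lambda(1+\varepsilon F)(y-\kappa)\,\mathbb E[\beta_0G_\varepsilon(y,\beta_0)],$$
$$C_\varepsilon(y)=\mathbb E\Big[\frac{yS}{a_\varepsilon+y+S}\Big]=\mathbb E\Big[\frac{\lambda y\beta_0}{G(y,\beta_0)^{-1}+\varepsilon(\lambda F+B)x_0}\Big].$$

Both functions are smooth in $(\varepsilon,y)$ for $y\in[0,1]$ and small $\varepsilon$, and $A_0=C_0$. With $G=G(y,\beta_0)$, differentiation gives
$$\begin{aligned}\lambda^{-1}\partial_\varepsilon(A_\varepsilon-C_\varepsilon)\big|_{\varepsilon=0}&=\mathbb E\big[\beta_0\{(Fy-2)G+y(\lambda-Bx+\lambda Fx_0)G^2\}\big]\\&=\mathbb E\big[\beta_0G^2\{By(b+y)(1+x_0)+\lambda x_0-2\lambda x-bxx_0+x^2x_0\}\big].\end{aligned}$$
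The derivative of the last expression in $y$ is $I(y)j(y)$. By Lemma 3.1,
$$\mathcal N\ge\mathbb E[A_\varepsilon(\beta)]+\varepsilon^2\lambda\,\mathbb E[\xi I(\beta)j(\beta)]+o(\varepsilon^2).$$
In (3.4), the term $\mathbb E[A_\varepsilon(\beta)]$ contributes $\zeta^{-1}(1-\kappa F_\varepsilon)$. Since now $\chi=\beta$, we have $F_\varepsilon=F-\varepsilon\Gamma[H_0]+O(\varepsilon^2)$. The claim follows. ∎

### 3.3 The proof of the main result

*Proof of Theorem 1.1.* Let $\lambda\in\mathcal A$. By Lemma 3.2 and (3.1),
$$\log\Lambda(\tilde\lambda,\zeta)\ge\delta-\kappa F-2\varepsilon^2F^2+\varepsilon^2W+o(\varepsilon^2)=-\delta B+\varepsilon^2W+o(\varepsilon^2).$$
By Proposition 2.1, (F1) and (3.1),
$$\log\Lambda(\tilde\lambda,\zeta)\le-\delta B+2\varepsilon^2\{V_\lambda-(1+2B)\lambda B'_\lambda\}+o(\varepsilon^2).$$
So the left side of (2.1) is at least $W/2$. Propositions 2.5 and 2.6 and Lemma 2.4(4) give $W/2\ge\Gamma[x]\ge\operatorname{Var}(\beta)$, which proves (2.1) on $\mathcal A$.

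The function $B_\lambda$ is differentiable near $1$, so the mean value theorem gives $B'_1\le\limsup_{\lambda\downarrow1}B'_\lambda$. Since $B_\lambda$, $V_\lambda$ and $\operatorname{Var}(\beta_\lambda)$ are continuous, (2.1) also holds at $\lambda=1$.

If $\operatorname{Var}(\beta)=0$, then $\beta$ is a positive constant and $S=\nu\beta$ is constant, so $\nu$ is deterministic. Conversely, if $p_k=1$ then $d(Z_n)$ is a biased walk on a half-line. In that case $v_\lambda=(k-\lambda)/(k+\lambda)$ and $D_\lambda=M_\lambda=2k\lambda/(k+\lambda)^2$. ∎

## 4 Bounds on the Laplace exponent

*Proof of Proposition 2.1.* We first show that $L$ has an exponential moment, locally uniformly in $\lambda\in\mathcal A$. Let $\beta^{(n)}$ be the quenched probability of reaching level $n$ before $o^*$. It satisfies the same recursion as $\beta$, and $\beta^{(n)}\ge\beta$. Hence
$$0\le\beta^{(n+1)}-\beta\le\mathsf L(\beta^{(n)}-\beta).$$
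For $\zeta=1$, it follows that $u_n=\mathbb E[\beta^{(n)}]$ decreases to $\mathbb E[\beta]$ at the rate $\theta^n$. By (2.2),
$$\sum_{n\ge0}P^{\tt NB}_\lambda(L>n)z^n=\Big(1-\sum_{n\ge1}(u_{n-1}-u_n)z^n\Big)^{-1}.$$
The series on the right has non-negative, exponentially small coefficients, and it equals $1-\mathbb E[\beta]$ at $z=1$. So the left side is at most $2/\mathbb E[\beta]$ for some $z>1$, which can be chosen locally uniformly in $\lambda$.

Now fix $\eta>0$. Put $c:=-\delta B_{\lambda'}+\frac12\delta^2(V_\lambda+\eta)$ and $Y:=-\delta U-cL$. Since $Y\le C\delta L$ for a constant $C$,
$$e^Y\le1+Y+\tfrac12Y^2e^{C\delta L}.$$
We have $E^{\tt NB}_{\lambda'}[Y]=-\frac12\delta^2(V_\lambda+\eta)E^{\tt NB}_{\lambda'}[L]$. By (F2), the exponential moment of $L$ and Hölder's inequality, the variables $\delta^{-2}Y^2e^{C\delta L}$ are uniformly integrable. Continuity of the law of $(L,U)$ then gives
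$$E_{\lambda'}^{\tt NB}[Y^2e^{C\delta L}]=\delta^2\big(V_\lambda E_\lambda^{\tt NB}[L]+o(1)\big).$$
Thus $E^{\tt NB}_{\lambda'}[e^Y]\le1$ for $\lambda'$ near $\lambda$ and $\delta$ small. Induction in (2.2) gives $u_n\le e^{cn}$ at $(\lambda',e^{-\delta})$. As $\eta$ is arbitrary, the proof is complete. ∎

*Proof of Proposition 2.2.* For a vertex $z$, let $w(z)$ be the quenched expected weight of the path up to $\sigma_z$, on the event $\{\sigma_z<\sigma_{o^*}\}$. Let $w_n:=\mathbb E\sum_{d(z)=n}w(z)$.

After $\sigma_z$, the walk avoids the parent of $z$ forever with annealed probability $\mathbb E[\beta]$. This can happen for at most one $z$ in generation $n$. Moreover, the weight at time $\sigma_z$ is at most the weight at the first visit to level $n$. Therefore
$$\mathbb E[\beta]\,w_n\le u_n.\tag{4.1}$$

Define
$$\Phi(s):=\frac\gamma{\lambda+1+\sum_{i=2}^\nu(1-h_i)-s},\qquad\mathcal Tg(s):=\mathbb E\Big[\frac\nu\gamma\,\Phi(s)\,g(\Phi(s))\Big].$$
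The random map $\Phi$ sends $[-\ell,\ell]$ into $(0,\ell]$.

Let $o=z_0,\dots,z_n=z$ be the ancestral line of $z$. Let $s_i$ be the expected weight of the path from $z_i$ to its parent, for the walk killed at $z$. Then $s_n=0$. As in (2.3), $s_i=\Phi_i(s_{i+1})$, where $\Phi_i$ is built from the siblings of $z_{i+1}$. The Markov property also gives $w(z)=\prod_{i<n}(s_i/\gamma)$. Summing over $z$ and using the branching property, we obtain $w_n=\mathcal T^n1(0)$.

The kernel $k(s,s'):=\gamma/(\gamma-ss')=\sum_{n\ge0}(ss'/\gamma)^n$ is positive, bounded and positive semidefinite on $[-\ell,\ell]^2$. Write $(\mathfrak m,\mathfrak m'):=\iint k\,d\mathfrak m\,d\mathfrak m'$. The function
$$\big(\mathcal Tk(\cdot,s')\big)(s)=\mathbb E\Big[\frac{\nu}{\lambda+1+\sum_{i=2}^\nu(1-h_i)-s-s'}\Big]$$
is symmetric in $(s,s')$. So the action of $\mathcal T$ on measures is symmetric for this form, and the quotient in the proposition is $\mathcal R:=(\mathfrak m\mathcal T,\mathfrak m)/(\mathfrak m,\mathfrak m)$.

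Repeated use of the Cauchy–Schwarz inequality gives $(\mathfrak m\mathcal T^n,\mathfrak m)\ge\mathcal R^n(\mathfrak m,\mathfrak m)$ whenever $n$ is a power of $2$. On the other hand, since $k(\cdot,0)=1$ and $k$ is bounded,
$$(\mathfrak m\mathcal T^n,\mathfrak m)\le C(\mathfrak m\mathcal T^n,\delta_0)=C(\mathfrak m,\delta_0\mathcal T^n)\le C^2w_n,$$
where $\delta_0$ is the unit mass at $0$ and $C$ does not depend on $n$. Together with (4.1), this gives $\Lambda\ge\mathcal R$. ∎

## 5 The proof of Proposition 2.5

Here $p_0=0$ and $\lambda<1$. We treat the three terms of $Q$ in two groups.

For the last term, we have $\mathbb E[\xi x_0^2G^2]=\mathbb E[\xi I(\beta)g(\beta)]$ with $g(y)=E_y[x_0^2G/\beta_0]$. By Lemma 2.4(2), $g$ is non-negative and non-increasing. By Lemma 2.3(3), so is $g^*$. Hence (2.8) and Lemma 2.4(1) show that this term is non-negative.

For the other two terms we use a symmetry. By (2.4), for integrable $\chi$ and $\bar\chi$,
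$$\mathbb E[(\mathsf L\chi)\,\bar\chi_0\,G^2]=\frac1\lambda\,\mathbb E\Big[\frac{\bar\chi_0\sum_{i=1}^\nu\chi_i}{(b+\sum_{i=0}^\nu\beta_i)^2}\Big].$$
By exchangeability this is symmetric in $\chi$ and $\bar\chi$. Thus $\mathsf L$, and hence $(1-\mathsf L)^{-1}$, is symmetric for the form $\mathbb E[\chi\bar\chi_0G^2]$.

By (2.4), $(1-\mathsf L)^{-1}\beta^2=\beta$. Since $0\le b+\beta\le\lambda\beta$ and $\mathsf L$ is a positive operator,
$$(1-\mathsf L)^{-1}[\beta(b+\beta)]=\lambda\beta\,\pi$$
for a function $\pi$ of the tree with values in $[0,1]$. Consequently
$$\tfrac12W\ge\Gamma\big[H_0+\lambda(1+x)(1+2B\pi_0)G\big]=\Gamma[\lambda xG]+B\,\Gamma[H],$$
where
$$H:=2\lambda(1+x)\pi_0G+(x+x_0)G .$$
We have $\lambda xG=x+x^2\rho$, so $\Gamma[\lambda xG]\ge\Gamma[x]$. It remains to show that $H$ is monotone.

Put $r:=(1+x)r_1$, and recall that $\lambda G=1+x\rho$. Then
$$\frac d{dy}E_y[\lambda(1+x)\pi_0G]=E_y\big[\pi_0\,\lambda G\,\{r-1-2(1+x)\rho\}\big]\le E_y[\pi_0\,\lambda G\,(r-\lambda G)]\le\frac{r^2}4 .$$
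Next, $(x+x_0)G=x/\lambda+(1+x^2/\lambda)\rho$. By (2.7), $r_1'\le-r_1^2$, so
$$\frac d{dy}E_y[(x+x_0)G]\le-(1+x^2)r_1^2\le-\frac{r^2}2 .$$
Adding twice the first bound to the second shows that $E_y[H]$ is non-increasing. ∎

## 6 The proof of Proposition 2.6

Here $b>0$ and $J=[0,1]$. By (2.8),
$$W=\Gamma[2H_0+(1+x)j^*].$$
The function inside need not be monotone. We split it into a monotone part and an explicit part, and handle the explicit part by symmetrisation.

**Lemma 6.1.** *On $[0,1]$,*
$$\big(xE_y[H_1+2\beta_0G]\big)'\le2r_1,\qquad\big(xE_y[H_2]\big)'\le2r_2 .$$

*Proof.* Let $a:=b+y$ and $\omega:=a\rho$. Then $1-\omega=\lambda\beta_0G$, so $\omega\in[0,1]$. Put
$$m_k:=E_y[\omega^k]=a^kr_k,\qquad A:=m_1-m_2,\qquad Y_0:=E_y[1-\omega],\qquad Y_1:=E_y[\rho(1-\omega)]=A/a .$$
By the Cauchy–Schwarz inequality, $m_2-m_3\ge A^2$. Using (2.7) and $m_2\le m_1$, we get
$$aY_0'=m_2-m_1^2-A\le m_2(1-m_1)-A,\tag{6.1}$$
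$$a^2Y_1'=m_1A-3(m_2-m_3)\le m_2A-2A^2\le m_2^2/8.\tag{6.2}$$

For the first inequality, let $w:=x(\lambda+x)$. Since $\lambda(1+x_0)G=1+(\lambda+x)\rho$,
$$xE_y[H_1+2\beta_0G]=E_y[bx(1+x_0)G]+\tfrac2\lambda\{(1-y^2)Y_0+ywY_1\}.$$
The first term is non-increasing by Lemma 2.4(2). We have
$$(yw)'\le w\le2\lambda,\qquad w-(1-y^2)\le\lambda,\qquad y\le a .$$
By (6.1) and (6.2), $a$ times the derivative of the expression in braces is at most
$$m_2(1-m_1)+\lambda A+\lambda m_2^2/4\ \le\ \lambda(m_2+A)=\lambda a r_1 .$$
This proves the first inequality.

For the second, expanding shows that $H_2=2(1-\omega)\{1+(1+x)\rho\}+b\rho(3+4x\rho)$. Thus
$$xE_y[H_2]=E_y[bx\rho(3+4x\rho)]+2\{xY_0+x(1+x)Y_1\}.$$
The first term is again non-increasing. By (6.1) and (6.2), $a^2$ times the derivative of the expression in braces is at most
$$(am_2-a^2)(1-m_1)+m_2^2/4\ \le\ m_2^2/2\ \le\ a^2r_2 .\qquad∎$$

**Lemma 6.2.** *The function $K:=xj^*+2BE_\cdot[xG]$ is non-increasing, and $K\ge2BE_\cdot[xG]$.*

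*Proof.* Let $\mathcal C$ be the set of bounded functions $k$ on $[0,1]$ such that
$$k\ge2E_\cdot[x^2G^2]\quad\text{and}\quad k+2BE_\cdot[xG]\text{ is non-increasing}.$$
By Lemma 2.4(2), $\mathcal C$ contains $2E_\cdot[x^2G^2]$. It is also closed under uniform limits. By Lemma 2.3(4), the iterates of the map $k\mapsto k^+:=x(j+\Pi k)$ converge uniformly to $xj^*$. So it suffices to show that this map preserves $\mathcal C$.

Let $k\in\mathcal C$. By Lemma 2.3(1), $\Pi k\ge2r_2$. Also $H_1\ge0$ and $H_2\ge2(x-x_0^2)G^2$. Hence $k^+\ge2E_\cdot[x^2G^2]$.

By Lemma 2.3(1) and (3), the function $g:=\Pi(k+2BE_\cdot[xG])=\Pi k+2Br_1$ is non-increasing, and $g\ge2r_2+2Br_1$. We have
$$k^++2BE_\cdot[xG]=B\,xE_\cdot[H_1+2\beta_0G]+xE_\cdot[H_2]+xg .$$
Between $y$ and $y'>y$, the last term decreases by at least $\int_y^{y'}g$. By Lemma 6.1, the first two terms increase by at most $\int_y^{y'}(2Br_1+2r_2)$. So the sum is non-increasing, and $k^+\in\mathcal C$. ∎

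*Proof of Proposition 2.6.* Let $g:=\Pi K$, which is non-increasing. Then $j^*=j-2Br_1+g$.

The quadratic $P(y):=(1-Fy)(2-y)-\Gamma[x]y$ is convex, positive at $0$ and non-positive at $1$. It therefore changes sign at most once on $[0,1]$. Moreover $\mathbb E[P(\beta)I(\beta)]=N(\Gamma[1+x]-\Gamma[x])=0$. Hence $\mathbb E[P(\beta)I(\beta)g(\beta)]\ge0$. By Lemmas 2.4(3) and 6.2, this gives
$$\Gamma[(1+x)g]\ge\Gamma[x]\langle g\rangle=\Gamma[x]\langle K\rangle\ge2B\,\Gamma[x]\langle xG\rangle .$$
Collecting the terms that contain the factor $B$, we obtain $W\ge BW_1+W_2$, where
$$W_1:=\Gamma[(1+x)H_1]+2\big(\Gamma[x\beta_0G]+\Gamma[x]\langle xG\rangle\big),\qquad W_2:=\Gamma[(1+x)H_2-2xx_0G].$$
We show that $W_1\ge0$ and $W_2\ge2\Gamma[x]$. Put $\Theta:=(x-x_0)G$.

**1) The term $W_1$.** Two elementary identities are
$$(1-x^2)(1-x_0^2)=(1-xx_0)^2-(x-x_0)^2,\qquad 1-xx_0=G^{-1}-b=\beta+\beta_0-\beta\beta_0 .$$
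They give
$$(1+x)H_1=2+2b^2xx_0G^2-b\beta\beta_0G-2\lambda\Theta^2 .$$
The functions $xx_0G^2$ and $-\beta\beta_0G$ are non-decreasing in $x$ and in $x_0$, so their contributions to $\Gamma$ are non-negative. Symmetrise in $(\beta,\beta_0)$, and use $F\ge1$ and $\lambda(1-xx_0)G\le1$. This yields
$$2\lambda N\,\Gamma[\Theta^2]=\lambda\,\mathbb E[(\beta+\beta_0-2F\beta\beta_0)G\,\Theta^2]\le\mathbb E[\Theta^2].$$
Hence $N\Gamma[(1+x)H_1]\ge-\mathbb E[\Theta^2]$.

Next, since $\Gamma[x]=F\langle\beta_0\rangle-1$,
$$N\big(\Gamma[x\beta_0G]+\Gamma[x]\langle xG\rangle\big)=\mathbb E[x\beta_0(\beta_0-\beta)G^2]+FN\big(\langle\beta_0\rangle\langle xG\rangle-\langle\beta_0xG\rangle\big).$$
By symmetrisation, the first term equals $\frac12\mathbb E[\Theta^2]$. By symmetry, the last bracket equals $\langle\beta\rangle\langle r_1\rangle-\langle\beta r_1\rangle$. This is non-negative because $r_1$ is non-increasing. Adding the two estimates gives $W_1\ge0$.

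**2) The term $W_2$.** Since $\lambda-x_0^2=G^{-1}+x_0(x-x_0)$,
$$(1+x)H_2-2xx_0G=2+2\lambda xG+b(1+x)x_0(\lambda+xx_0)G^2+2\lambda(1+x)x_0(x-x_0)G^2 .$$
The third term is monotone by Lemma 2.4(2). For the fourth, we use the identity
$$\beta_0(1+x)x_0-\beta(1+x_0)x=(x-x_0)(2xx_0-\beta\beta_0).$$
Symmetrisation then gives
$$N\,\Gamma[(1+x)x_0(x-x_0)G^2]=\tfrac12\mathbb E\big[G\,\Theta^2(2xx_0+B\beta\beta_0)\big]\ge0 .$$
Therefore $W_2\ge2\Gamma[\lambda xG]=2\Gamma[x+x^2\rho]\ge2\Gamma[x]$, which completes the proof. ∎
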